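\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\saw}{\mathsf{P}}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\title[Sub-ballisticity in intermediate growth]{Self-avoiding walk is sub-ballistic on powers of groups of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duminil-Copin and Hammond showed that, on $\Z^d$ with $d\ge2$, a uniform $n$-step self-avoiding walk reaches distance $vn$ only with exponentially small probability. We show that $\Z$ may be replaced in this theorem by any group of intermediate growth, with any choice of generators. In particular, the walk is sub-ballistic on every Cayley graph of the Grigorchuk group, and of every branch group of subexponential growth. These graphs need not carry a height function, and the proof makes no use of bridges.
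\end{abstract}

\maketitle

\section{Introduction}

Self-avoiding walk began as a model of a polymer in Euclidean space. Its definition makes sense on any graph, however, and one may ask how the geometry of the graph governs the distance that the walk travels. For simple random walk, subexponential volume growth forces zero speed, by the bound of Varopoulos and Carne \cite{Var,Carne}. For self-avoiding walk, zero speed on $\Z^d$ is a theorem of Duminil-Copin and Hammond \cite{DCH}, whose proof depends on coordinates, reflections and the renewal theory of bridges. Here we carry their theorem to graphs on which none of these is available.

\subsection{The model and the results}
Let $G=(V,E)$ be an infinite, connected, locally finite simple graph, with base vertex $o$ and graph distance $\dist$. We write $\saw_n$ for the uniform law on the $n$-step self-avoiding walks $\gamma$ from $o$.

We call $G$ {\em $\Gamma$-periodic} if the group $\Gamma$ acts on $G$ by automorphisms, freely on $V$ and with finitely many orbits. Examples are the Cayley graphs of any group that contains $\Gamma$ with finite index. A finitely generated group has {\em intermediate growth} if the volume of its ball of radius $r$ is $e^{o(r)}$ but eventually exceeds each power of $r$. The automorphisms of a $\Z^d$-periodic graph that normalize $\Z^d$ act linearly on $\R^d\supset\Z^d$ by conjugation. The graph has {\em no preferred axis} if no line through the origin is preserved by all of them.

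\begin{theorem}\label{main}
Let $d\ge2$, let $H$ be either $\Z$ or a group of intermediate growth, and let $G$ be an $H^d$-periodic graph. If $H=\Z$, suppose that $G$ has no preferred axis. For each $v>0$ there is $\ep>0$ such that, for all large $n$,
\begin{equation}\label{eq:main}
\saw_n\Big(\max_{0\le k\le n}\dist(o,\gamma_k)\ge vn\Big)\le e^{-\ep n}.
\end{equation}
\end{theorem}

When $G$ is the hypercubic lattice, this is \cite[Theorem 1.1]{DCH}, and we include the case $H=\Z$ because the same method yields it quickly. The new content is the other case, in which no symmetry is required beyond the action of $H^d$.

\begin{corollary}\label{cor:branch}
The bound \eqref{eq:main} holds on every Cayley graph of every finitely generated branch group of subexponential growth. In particular, it holds on every Cayley graph of the first Grigorchuk group.
\end{corollary}

\subsection{Earlier work on the displacement}
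On $\Z^d$, the walk is diffusive for $d\ge5$ \cite{HS}. In all dimensions $d\ge2$, the $o(n)$ bound of \cite{DCH} has been sharpened to $n/\exp(c\log^*n)$ by Arik\"ok, Panagiotis, Pischke and Powell \cite{APPP}. On the hexagonal lattice, Krachun and Panagiotis \cite{KP} obtained $O(n/\log n)$, and the exponent $3/4$ has been announced \cite{OAI}. Theorem~\ref{main} does not improve these rates. It enlarges the class of graphs.

Away from Euclidean lattices, the known results mostly assert positive speed, for instance on nonunimodular graphs \cite{Hut} and on graphs with more than one end \cite{LLP}. Grimmett and Li \cite{GL} showed that the Grigorchuk graph has no graph height function, so that the theory of bridges does not apply to it. Its connective constant is estimated in \cite{Grimmett}. We know of no earlier result on the speed of self-avoiding walk on a group of intermediate growth.

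\subsection{More general graphs}
Sub-ballisticity on $\Z^d$ amounts to the statement that each projection to $\Z$ has zero speed. We prove a statement of this form for general quotients. If $G$ is $\Gamma$-periodic and $N$ is a normal subgroup of $\Gamma$, set
$$D(x,y)=\min_{z\in N}\dist(x,zy),$$
the distance in the quotient graph $G/N$. Call a group {\em large} if it has a finitely generated subgroup whose ball of radius $r$ has at least $cr^7$ elements, for some $c>0$ and all $r\ge1$.

\begin{theorem}\label{cover}
Let $G$ be $\Gamma$-periodic, and let $N$ be a large normal subgroup of $\Gamma$ such that $G/N$ has subexponential growth. For each $v>0$ there is $\ep>0$ such that, for all large $n$,
\begin{equation}\label{eq:cover}
\saw_n\Big(\max_{0\le k\le n}D(o,\gamma_k)\ge vn\Big)\le e^{-\ep n}.
\end{equation}
\end{theorem}

The graph $G$ itself may grow exponentially. For example, on any Cayley graph of a hyperbolic surface group, the homology class of the walk has size $o(n)$.

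\begin{corollary}\label{cor:product}
If $H_1$ and $H_2$ are large groups of subexponential growth, then \eqref{eq:main} holds on every $(H_1\times H_2)$-periodic graph.
\end{corollary}

The growth hypothesis cannot be dropped, since the walk is ballistic on the product of $\Z^7$ with a regular tree of degree at least three \cite{Hut}.

\subsection{Open problems}
The statement one would most like is the following, and we have not proved it.
\medbreak
\noindent\textbf{Question 1.} Does \eqref{eq:main} hold on every quasi-transitive graph whose growth is subexponential and superlinear?
\medbreak
Our proof needs a normal subgroup, so that the walk can be modified without disturbing its projection. By Wilson's classification (see \cite{Gri00}), Theorem~\ref{main} covers all just infinite groups of intermediate growth except those that are virtually simple or virtually hereditarily just infinite. Simple groups of intermediate growth do exist \cite{Nek}.
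\medbreak
\noindent\textbf{Question 2.} Is the displacement on the Grigorchuk group at most $n^{1-\ep}$ for some $\ep>0$?

\section{Preliminaries}

\subsection{Notation}
Throughout, $G$ is $\Gamma$-periodic and $N$ is normal in $\Gamma$. We write $\pi:V\to V/N$ for the projection and regard $D$ as a metric on $V/N$. The group $Q=\Gamma/N$ acts freely on $V/N$ by isometries.

A {\em letter} is a $\Gamma$-orbit of oriented edges, and there are finitely many letters. A finite or infinite walk spells a sequence of letters, which we call a {\em word}. Two walks spell the same word exactly when they differ by an element of $\Gamma$. We therefore speak of self-avoiding words, and we write $\gamma_t$ for the position at time $t$ of a walk spelling the word under discussion. Two words may be concatenated when the first ends in the orbit in which the second begins. The word $y$ has length $|y|$, and $\bar y$ denotes the word of the reversed walk.

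By \cite{Ham}, the number of $n$-step self-avoiding walks from any given vertex is $\mu^{n+o(n)}$, where $\mu\ge1$ is the connective constant. The {\em weight} of a word is $w(y)=\mu^{-|y|}$, and the weight of a set of words is the sum of their weights.

Shannon entropy and mutual information are denoted by $\Ent$ and $\Inf$. We use the theorems of Birkhoff, Kingman and Shannon--McMillan--Breiman and the formulas of Kac and Abramov in their standard forms; see \cite{Pet}.

\subsection{Measures of maximal entropy}
The bi-infinite self-avoiding words form a compact shift-invariant set, studied in \cite{AB}. Any invariant measure on it has entropy at most $\log\mu$. Call such a measure $\nu$ {\em maximal} if it is ergodic and has entropy $\log\mu$. Its {\em speed} is $\lim_m m^{-1}\E_\nu D(\gamma_0,\gamma_m)$. The Shannon--McMillan--Breiman theorem gives the following fact for a maximal $\nu$:
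\begin{equation}\label{eq:smb}
\begin{gathered}
\text{sets of words of length $n$ whose $\nu$-probability is bounded}\\
\text{away from zero have weight at least $e^{-o(n)}$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{reduction}
If every maximal measure has speed zero, then for each $v>0$ there is $\ep>0$ such that \eqref{eq:cover} holds for all large $n$.
\end{proposition}
\begin{proof}
Otherwise there is $v>0$ such that, along a sequence of values of $n$, the set $X_n$ of self-avoiding words of length $n$ with $\max_kD(\gamma_0,\gamma_k)\ge vn$ has $\mu^{n-o(n)}$ elements. View a uniform element of $X_n$ from a uniform time, and let $\nu$ be a subsequential limit. It is invariant and supported on self-avoiding words.

Fix $m$, cut the word into stretches of length $m$, and average over the $m$ possible offsets. Subadditivity and concavity of entropy show that $m$ consecutive letters have entropy at least $m\log\mu$ under $\nu$. The triangle inequality shows that $\E_\nu D(\gamma_0,\gamma_m)\ge vm$. Entropy and speed are both averages over ergodic components. Hence almost every component is maximal, and some maximal component has speed at least $v$.
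\end{proof}

\subsection{Loop erasure and counting}
The {\em loop erasure} $\LE(y)$ of a finite word is obtained as follows. Skip to the last visit to the current vertex, keep the next letter, and repeat. This deletes disjoint closed subwalks, which we call {\em erased loops}, and leaves a self-avoiding word. The {\em image} of a time $t$ is the number of letters kept before $t$.

A {\em marked word} is a word together with $j$ distinguished times. It is {\em $B$-repairable} if its erased loops can be covered by intervals of total length at most $Bj$, each containing a mark. The next lemma plays the role of the multi-valued map principle of \cite{DCH}.

\begin{lemma}\label{count}
Let $B,n\ge1$ and $1/n\le\delta\le1$. Let $\calS$ assign a set of times to each self-avoiding word. Let $Y_j$ be a set of $B$-repairable words $y$ with $j$ marks and $|y|<nj$. Suppose that, for each $y\in Y_j$, the set $\calS(\LE(y))$ has at most $\delta nj$ elements and contains the images of at least $j/4$ marks. Then
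$$\limsup_{j\to\infty}w(Y_j)^{1/j}\le C\delta^{1/4}n,$$
where $C$ depends only on $G$, $\Gamma$ and $B$.
\end{lemma}
When $\delta=1$ we may let $\calS$ select all times, so that the hypothesis on $\calS$ is automatic.
\begin{proof}
We have $w(y)\le w(\LE(y))$, and the self-avoiding words of length below $nj$ have total weight $e^{o(j)}$. It thus suffices to count the elements of $Y_j$ with a given loop erasure. Put $j'=\lceil j/4\rceil$. The images of the marks form a weakly increasing sequence, $j'$ of whose terms lie in $\calS$. The number of such sequences is at most
$$2^j\binom{\lfloor\delta nj\rfloor+j'}{j'}\binom{\lfloor nj\rfloor+j}{j-j'}\le \big(C\delta^{1/4}n\big)^j .$$
Now list the components of the union of the marks and the covering intervals. For each one, record its letters, which of them are deleted, and where its marks are. This is a string of length $O(Bj)$ over a fixed alphabet. Together with the images of the marks, it determines the marked word.
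\end{proof}

\subsection{Busemann functions}
The following averaging of distances is adapted from Karlsson and Ledrappier \cite{KL}.

\begin{lemma}\label{busemann}
Let $(q_i)_{i\in\Z}$ be a random sequence in $V/N$ which, modulo $Q$, is stationary and ergodic. Suppose that $\E D(q_0,q_1)<\infty$, and set $v=\lim_m m^{-1}\E D(q_0,q_m)$. There are deterministic, finitely supported probability vectors $a^m$ on $\{0,1,\dots\}$ such that, almost surely,
$$\varphi(y)=\lim_{m\to\infty}\sum_{i\ge0}a^m_i\big(D(q_{-i},y)-D(q_{-i},q_0)\big)$$
exists for every $y\in V/N$, and $\varphi(q_n)/n\to v$ as $n\to\pm\infty$. The function $\varphi$ is $1$-Lipschitz. Up to an additive constant, it is unchanged if the sequence is re-indexed by a shift, or if finitely many of the terms $q_{-i}$ are altered.
\end{lemma}
\begin{proof}
Choose $q_0$ in a finite set of orbit representatives, and first take $a^m$ uniform on $\{0,\dots,m-1\}$. For each $y$ the sums are bounded, so along a subsequence they converge weakly in $L^2$ for all $y$. By Mazur's lemma, suitable convex combinations, drawn from later and later terms, converge almost surely for all $y$. These combinations define the vectors $a^m$. Extended by zero to $\Z$, they satisfy $\sum_i|a^m_{i+1}-a^m_i|\to0$. Since $|D(q,y)-D(q,y')|\le D(y,y')$, the last two assertions follow.

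The increments $\varphi(q_{n+1})-\varphi(q_n)$ are therefore stationary, ergodic and integrable. For the uniform vector, the expectation of the sum at $y=q_1$ telescopes to $m^{-1}\E D(q_0,q_m)$. Hence the increments have mean $v$, and Birkhoff's theorem applies.
\end{proof}

\subsection{Statements and sketches of the main steps}
Theorem~\ref{cover} is proved by contradiction, starting from the following.
\medbreak
\noindent{\bf Ballistic assumption.} {\em The hypotheses of Theorem~\ref{cover} hold, and some maximal measure has positive speed.}
\medbreak
Fix a finite set $U=U^{-1}\subset N$ that contains the identity and satisfies $|U^r|\ge cr^7$ for all $r\ge1$. When the projected walk has positive speed, its past and future meet only near the present. The future may then be translated by an element of $N$ after a local modification. Our first step finds a positive density of places at which this can be done independently.

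\begin{proposition}\label{skeleton}
Under the ballistic assumption, there exist
\begin{itemize}
\item vertices $x_-,x_+$ and a finite set $T\subset N$ containing a translate $z_0U$;
\item for each $z\in T$, a word $c_z$, called a {\em core}, that spells a walk from $x_-$ to $zx_+$;
\item a stationary ergodic sequence $p=(p_i)_{i\in\Z}$ of nonempty words, called {\em pieces}, that lead from $\Gamma x_+$ to $\Gamma x_-$, with $\E|p_0|<\infty$;
\end{itemize}
with the properties below. A {\em realization} of a sequence of pieces is a word obtained by placing an arbitrary core between each two consecutive pieces. Let $q_i$ be the projection of the endpoint of $p_i$ when $p_0$ ends at $x_-$; it does not depend on the cores. Set $Z=\sum_{z\in T}w(c_z)$ and $W(p_i)=Zw(p_i)$.
\begin{enumerate}
\item The entropy rate of $p$ is at least $\E\log(1/W(p_0))$.
\item We have $\lim_m m^{-1}\E D(q_0,q_m)>0$.
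\end{enumerate}
Moreover, for all $p,p'$ in a shift-invariant set $\Omega$ of probability one:
\begin{enumerate}
\setcounter{enumi}{2}
\item Every realization of $p$ is self-avoiding.
\item If a realization of $(p_1,\dots,p_k)$ equals one of $(p'_1,\dots,p'_{k'})$, then the two decompositions into pieces and cores are the same.
\item If realizations of $p$ and $p'$ agree on a half-line $(-\infty,t]$, then their decompositions agree on some smaller half-line.
\end{enumerate}
\end{proposition}

Let $\varphi$ be the Busemann function of this sequence $(q_i)$. It is a random element of $\R^{V/N}$, and it serves as a height function that depends on the walk.

\begin{theorem}\label{atom}
Under the ballistic assumption, the law of $\varphi$ has an atom.
\end{theorem}

\begin{theorem}\label{noatom}
Under the ballistic assumption, the law of $\varphi$ has no atom.
\end{theorem}

Here is the idea. Random cores spread the walk out in the direction of $N$. Long blocks of pieces can therefore be glued together, forwards or backwards, at the price of erasing a bounded number of letters per junction. This bounds the total weight of blocks, and hence the information that one block carries about its past. Because $G/N$ grows subexponentially, the last block then carries only bounded information about $\varphi$, however long it is. This forces an atom. The entropy computation adapts the criterion of Kaimanovich--Vershik \cite{KV} and Derriennic \cite{Der} for random walks.

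If $\varphi$ has an atom, then two independent pasts share their height function with positive probability. Gluing them end to end makes a hairpin, along which the height rises and then falls. No hairpin occurs in a typical walk, so hairpins can be located after they have been inserted. The freedom to choose their positions then produces too many self-avoiding walks. This way of exploiting sparse, recognizable modifications goes back to Kesten's pattern theorem \cite{Kes}, and it also drives the unfolding argument of \cite{DCH}.

The Euclidean case of Theorem~\ref{main} rests on a simpler argument of the same kind.

\begin{proposition}\label{euclid}
If $G$ is $\Z^d$-periodic with no preferred axis and $N$ is trivial, then every maximal measure has speed zero.
\end{proposition}

\subsection{Deducing Theorems~\ref{main} and~\ref{cover}}
Theorems~\ref{atom} and~\ref{noatom} together refute the ballistic assumption, so Proposition~\ref{reduction} gives Theorem~\ref{cover}. If $H$ has intermediate growth, Theorem~\ref{main} is Corollary~\ref{cor:product} with $H_1=H$ and $H_2=H^{d-1}$. If $H=\Z$, it follows from Propositions~\ref{reduction} and~\ref{euclid}. \qed

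\subsection{Structure of the paper}
Proposition~\ref{skeleton} is proved in Section~\ref{sec:slots}, and Theorems~\ref{atom} and~\ref{noatom} in Section~\ref{sec:glue}. Section~\ref{sec:euclid} treats Euclidean lattices, and Section~\ref{sec:cor} derives the corollaries from Theorem~\ref{cover}.

\section{Positive density of free slots}\label{sec:slots}

In this section we prove Proposition~\ref{skeleton}. Let $\nu$ be a maximal measure of positive speed, and sample $\gamma$ from it, with $\gamma_0$ in a finite set of orbit representatives. Apply Lemma~\ref{busemann} to $(\pi\gamma_i)$. Since the resulting function is $1$-Lipschitz, almost surely and for each $a\ge0$,
\begin{equation}\label{eq:escape}
D(\gamma_s,\gamma_t)\to\infty\quad\text{as $t-s\to\infty$ with $s\le a$ and $t\ge-a$.}
\end{equation}
We also need that $\mu>1$. This follows from the standard bound $\mu\ge1/p_c$, since $p_c<1$ for bond percolation on every quasi-transitive graph of superlinear growth \cite{DGRSY}.

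We begin with the cores. By \eqref{eq:escape} and freeness of the action, only finitely many $z\in N$ are such that $\gamma(-\infty,0]$ meets $z\gamma[0,\infty)$. Choose $z_0\in N$ so that $z_0U$ contains none of them. For $z\in z_0U$, choose a path $\lambda_z$ from $\gamma_0$ to $z\gamma_0$. Take $a\ge1$ so large that, for each such $z$, neither $\gamma(-\infty,-a]$ nor $z\gamma[a,\infty)$ meets $\lambda_z$. Let $c_z$ be the loop erasure of the concatenation of $\gamma[-a,0]$, $\lambda_z$ and $z\gamma[0,a]$. Let $c_1$ be the word of $\gamma[-a,a]$, and set $T=\{1\}\cup z_0U$ and $x_\pm=\gamma_{\pm a}$.

By construction, replacing $\gamma[-a,a]$ with any $c_z$ leaves the word self-avoiding. The data $z_0$, $a$, $x_\pm$ and $(c_z)$ take countably many values, so we may fix them in such a way that the construction produces them with positive probability. The cores are nonempty and distinct. Put $L=\max_{z\in T}|c_z|$.

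Given words $\alpha$ and $\beta$, a {\em slot} of a word is an occurrence in it of some $\alpha c_z\beta$. The closed time interval occupied by the occurrence is its {\em window}, and we also use the term core for the closed interval occupied by $c_z$. The slot is {\em $r$-clear} if $D(\gamma_s,\gamma_t)>r$ whenever $[s,t]$ meets its core and is not contained in its window.

\begin{lemma}\label{choice}
There are $M\ge2L$, divisible by four, and words $\alpha,\beta$ of length $M$ such that
\begin{enumerate}
\item each word $\alpha c_z\beta$ is self-avoiding;
\item no word of length $M/4$ occurs twice in $\alpha c_1\beta$;
\item with positive $\nu$-probability, there is a $2L$-clear slot with core $[-a,a]$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the event that the fixed data are produced, let $\alpha$ and $\beta$ be the $M$ letters before $-a$ and after $a$. Then (1) holds. By \eqref{eq:escape}, the slot is $2L$-clear for all large $M$.

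Consider self-avoiding words of length $n=2M+2a$ with a repeated subword of length $M/4$. Such a word is determined by the positions of the two copies and by the two self-avoiding words that remain when the later copy is removed. These words therefore have total weight at most $\mu^{-M/4+o(M)}$. By \eqref{eq:smb}, their probability tends to zero. Take $M$ large, and fix a value of $(\alpha,\beta)$ for which all these requirements hold with positive probability.
\end{proof}

\begin{lemma}\label{overlap}
In any word, the window of a slot does not meet the core of another slot.
\end{lemma}
\begin{proof}
It is enough to show that two slots that share at least $M$ letters coincide. The initial word $\alpha$ of the slot that starts later (either one, in case of a tie) lies inside the other window. Since $(M-L)/2\ge M/4$, some $M/4$ consecutive letters of it lie inside the $\alpha$ or the $\beta$ of the other slot. By Lemma~\ref{choice}(2), the two slots start together. The same argument, applied to the final word $\beta$ of the shorter slot, shows that they end together.
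\end{proof}

A {\em reassignment} replaces the cores of any collection of slots by other cores. By Lemma~\ref{overlap}, it neither creates nor destroys slots. Since $N$ is normal, changing a core moves the rest of the walk by an element of $N$. The projections of the stretches between cores are thus unchanged, and each vertex of a core is within distance $L$ of the start of that core. Consequently, a $2L$-clear slot is $0$-clear after any reassignment.

Call a slot {\em free} if it is $0$-clear after every reassignment. This property is itself invariant under reassignment. By Lemma~\ref{choice}(3), free slots have positive density under $\nu$.

\begin{lemma}\label{local}
Let $y$ be a subword of a bi-infinite word $\omega$. A slot of $y$ that is free in $\omega$ is free in $y$. The converse holds if each finite end of $y$ abuts the core of a free slot of $\omega$.
\end{lemma}
\begin{proof}
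The first assertion is immediate. For the second, Lemma~\ref{overlap} shows that each slot of $\omega$ whose core lies in $y$ is a slot of $y$. Take any reassignment of $\omega$, and an interval $[s,t]$ that meets the core of the given slot without lying in its window. If $[s,t]$ lies in $y$, then $D(\gamma_s,\gamma_t)>0$ by freeness in $y$. Otherwise $[s,t]$ meets one of the bounding free cores. It does not lie in the window of that core, by Lemma~\ref{overlap}. So again $D(\gamma_s,\gamma_t)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{skeleton}]
Condition $\nu$ on a free core starting at time $0$. Number the free cores consecutively, with this one numbered $0$. Let $c_{\zeta_i}$ be the $i$th of them, and let $p_i$ be the word between cores $i-1$ and $i$. The sequence $(p_i,\zeta_i)$ is stationary and ergodic, and $\E|p_0|<\infty$ by Kac's formula. Property (2) follows from the positive speed of $\nu$.

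By Abramov's formula, $(p_i,\zeta_i)$ has entropy rate $\E(|p_0|+|c_{\zeta_0}|)\log\mu$. Comparing the law of $\zeta_0$ with $w(c_z)/Z$ gives $\Ent(\zeta_0)\le\log Z+\E|c_{\zeta_0}|\log\mu$. Subtracting gives (1).

A realization of $p$ is a reassignment of the free cores of the sampled word. Let $s<t$ be two of its times. If $[s,t]$ lies in one piece or in the window of one free slot, then $\gamma_s\ne\gamma_t$, since pieces and windows are self-avoiding. Otherwise $[s,t]$ meets a free core and leaves its window, so that $D(\gamma_s,\gamma_t)>0$. This proves (3).

By Lemma~\ref{local}, the cores placed in a realization of $(p_1,\dots,p_k)$ are exactly the free cores of that finite word. This proves (4). For (5), choose a free slot of the first realization whose window lies in the common half-line. A slot to its left that is free in the second realization is free in the subword preceding the chosen core, and hence in the first realization, by Lemma~\ref{local}. Now exchange the roles of the two realizations.
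\end{proof}

\section{Incompatible properties of the Busemann function}\label{sec:glue}

We now work with the objects of Proposition~\ref{skeleton}, and again write $L$ for the greatest length of a core. Shrink $\Omega$ so that, for all $p\in\Omega$, the conclusions of Lemma~\ref{busemann} hold and $|p_n|=o(|n|)$.

Call $K\subset\Omega$ {\em regular} if it is compact, has probability $\kappa>0$, and satisfies, for some $C_0$,
\begin{equation}\label{eq:regular}
\sum_{i=1}^n\big(|p_i|+|p_{1-i}|\big)\le C_0n\qquad\text{for all $p\in K$ and $n\ge1$.}
\end{equation}
By Birkhoff's theorem and inner regularity, every event of positive probability contains a regular set. Fix a regular $K$. Constants $c$ and $C$ in this section may depend on $K$ and on the objects of Proposition~\ref{skeleton}, but on nothing else.

A {\em block} is a sequence $x=(p_1,\dots,p_k)$, with $k\ge1$, such that $p$ and its shift by $k$ both lie in $K$. We set $k(x)=k$ and $W(x)=\prod_{i=1}^k W(p_i)$. The realizations of $x$ have total weight $W(x)/Z$. If one of them is drawn with probability proportional to its weight, then its cores are independent, with law $\theta(z)=w(c_z)/Z$.

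\subsection{Gluing blocks}
The first lemma is the usual Nash inequality argument (see \cite{CSC}), applied to steps that are not identically distributed.

\begin{lemma}\label{nash}
Let $\xi_1,\dots,\xi_k$ be independent random elements of $\Gamma$. Suppose that each $\xi_i$ gives mass at least $\theta_0=\min\theta$ to every point of some set $g_iUg_i'$. Then $\PR(\xi_1\cdots\xi_k=g)\le Ck^{-7/2}$ for all $g\in\Gamma$.
\end{lemma}
\begin{proof}
For a function $f$ on $\Gamma$, put $f_z(x)=f(xz^{-1})$, and write $\|\cdot\|$ for the $\ell^2$ norm. Let $f$ be a probability mass function. Set $h=f_{g_i}$ and $e=\max_{u\in U}\|h_u-h\|$. With $\xi,\xi'$ independent copies of $\xi_i$,
$$\|f\|^2-\|\E f_\xi\|^2=\tfrac12\E\|f_\xi-f_{\xi'}\|^2\ge\theta_0^2e^2 .$$
The average of $h_b$ over $b\in U^r$ is within $re$ of $h$, and has norm at most $|U^r|^{-1/2}$. Thus $\|f\|\le re+Cr^{-7/2}$, and optimizing over $r$ gives $e\ge c\|f\|^{9/7}$. Each step therefore reduces the squared norm $s$ of the law by at least $cs^{9/7}$. After $k$ steps, the squared norm is at most $Ck^{-7/2}$. To finish, split the product into two halves and apply the Cauchy--Schwarz inequality.
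\end{proof}

Given blocks $x_1,\dots,x_j$ with realizations $y_1,\dots,y_j$, their {\em gluing} is the word
$$y=y_1\,\bar y_2\,y_3\,\bar y_4\cdots,$$
marked at the end of each of the $j$ factors. Ends are joined to ends and beginnings to beginnings, so the orbits match. By Proposition~\ref{skeleton}(4), the marked word determines the blocks and their cores. By Proposition~\ref{skeleton}(3), every closed subwalk of positive length has a mark in its interior.

\begin{lemma}\label{gluing}
There is $B\ge1$, depending only on $K$ and the objects of Proposition~\ref{skeleton}, with the following property. Let $x_1,\dots,x_j$ be blocks with at least two pieces each. The gluings whose erased loops have total length at most $Bj$ have weight at least $\frac12\prod_i(W(x_i)/Z)$.
\end{lemma}
\begin{proof}
Draw the cores independently from $\theta$. Fix a mark, and number the pieces $1,2,\dots$ outwards from it on each side. Let {\em segment} $i$ consist of piece $i$ and the core on its far side, if there is one. Every block satisfies \eqref{eq:regular} from both of its ends. Hence the first $n$ segments on either side have total length at most $(C_0+L)n$.

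Consider segment $i$ on the left and segment $i'$ on the right. Condition on their own cores, and choose a vertex in each. At least $(i+i'-2)/2$ other cores lie between them. A core $c_z$ traversed forwards leads from $gx_-$ to $gzx_+$, and traversed backwards it leads from $gx_+$ to $gz^{-1}x_-$. Since the action is free, the two vertices coincide only if a product of the kind treated in Lemma~\ref{nash} takes one prescribed value. This has probability at most $C(i+i')^{-7/2}$.

There are at most $C4^r$ pairs of vertices with $2^r\le i+i'<2^{r+1}$, and the times of each pair differ by at most $C2^r$. The closed subwalks that surround the mark thus have expected total length at most
$$C\sum_{r\ge1}4^r\cdot2^r\cdot2^{-7r/2}<\infty .$$
Sum over the marks and apply Markov's inequality.
\end{proof}

These gluings are $B$-repairable. Let $\calB$ be the set of blocks with $k\le k(x)\le2k$, where $k\ge2$. Their realizations have length at most $Ck$. Lemma~\ref{gluing}, and Lemma~\ref{count} with $\delta=1$, give $W(\calB)\le Ck$. There are only finitely many blocks with one piece. Summing over dyadic values of $k$, we find that
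\begin{equation}\label{eq:kraft}
\Xi_\ell:=\sum_{x}W(x)e^{-k(x)/\ell}\le C\ell\qquad\text{for all }\ell\ge2.
\end{equation}

\subsection{Random blocks}
Consider the indices $i$ for which the shift of $p$ by $i$ lies in $K$. Select each of them independently with probability $1/\ell$, and condition on $0$ being selected. Then $p$ has law $\PR(\cdot\mid K)$. The selected indices cut $p$ into a stationary sequence of blocks $(X_n)_{n\in\Z}$, where $X_0$ ends at index $0$. By Kac's formula, for any integrable function $f$ of $p$, the sum of the shifts of $f$ over the indices of $X_0$ has mean $(\ell/\kappa)\E f$. Here $\E f$ is the unconditioned mean. In particular, $k(X_0)$ has mean $\ell/\kappa$.

\begin{lemma}\label{thinning}
Uniformly in $\ell\ge2$:
\begin{enumerate}
\item $\Inf\big(X_0;(X_n)_{n<0}\big)\le C$;
\item every set $\calB$ of blocks with $\PR(X_0\in\calB)\ge\frac12$ satisfies $W(\calB)\ge c\ell$.
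\end{enumerate}
\end{lemma}
\begin{proof}
Before the conditioning, the selection adds at least $(\kappa/\ell)\log\ell$ to the entropy rate of $p$. Put $A=\E\log(1/W(X_0))$. Abramov's formula and Proposition~\ref{skeleton}(1) give
$$\Ent(X_0)\ge\Ent\big(X_0\mid (X_n)_{n<0}\big)\ge A+\log\ell .$$
The relative entropy of the law of $X_0$ with respect to the probability measure $\rho(x)=W(x)e^{-k(x)/\ell}/\Xi_\ell$ is
$$\Delta=A+\kappa^{-1}+\log\Xi_\ell-\Ent(X_0)\ge0 .$$
With \eqref{eq:kraft}, this shows that $\Ent(X_0)\le A+\log\ell+C$, which proves (1). It also shows that $\Xi_\ell\ge c\ell$ and $\Delta\le C$. For $\calB$ as in (2), we have $\Delta\ge\frac12\log(1/\rho(\calB))-\log2$. Hence $W(\calB)\ge\Xi_\ell\,\rho(\calB)\ge c\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{atom}]
For a block $x=(p_1,\dots,p_k)$, define $\sigma(x)\in Q$ by $q_k=\sigma(x)q_0$. Fix $\ell$, and set
$$F(n)=\Ent\big(\sigma(X_1)\cdots\sigma(X_n)\mid (X_i)_{i\le0}\big).$$
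The distance $\Lambda$ by which this product moves $q_0$ has mean $O(n)$. Given $\Lambda$, the product has $e^{o(\Lambda)}$ possible values, since $G/N$ grows subexponentially. Thus $F(n)=o(n)$, and
\begin{equation}\label{eq:increment}
\liminf_{n\to\infty}\big(F(n)-F(n-1)\big)\le0 .
\end{equation}

For $n\ge2$, write $P=(X_i)_{i\le-n}$, $Y'=\sigma(X_{1-n})\cdots\sigma(X_{-1})$ and $Y=Y'\sigma(X_0)$. The pair $(P,Y)$ determines the remote past of $(q_i)$, up to a shift of the index. By Lemma~\ref{busemann}, it determines $\varphi$. Given $X_0$, the variables $Y$ and $Y'$ determine each other. Therefore
\begin{align*}
\Inf(X_0;\varphi)&\le\Inf(X_0;P)+\Ent(Y\mid P)-\Ent(Y'\mid P,X_0)\\
&=\Inf(X_0;P,Y')+F(n)-F(n-1).
\end{align*}
The pair $(P,Y')$ is a function of $(X_i)_{i<0}$. Lemma~\ref{thinning}(1) and \eqref{eq:increment} thus give $\Inf(X_0;\varphi)\le C$, uniformly in $\ell$.

Let $\chi$ be a function of $\varphi$ with finitely many values. It is a function of $(p_i)_{i\le0}$, and $X_0$ contains the last $n$ of these pieces with probability at least $1-n/\ell$. So $X_0$ predicts $\chi$ with an error probability that tends to zero as $\ell\to\infty$. By Fano's inequality, $\Ent(\chi\mid X_0)\to0$. Hence $\Ent(\chi)\le C$ under $\PR(\cdot\mid K)$. If the law of $\varphi$ had no atom, $\chi$ could be chosen uniform on an arbitrarily large set.
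\end{proof}

\subsection{Hairpins}
\begin{proof}[Proof of Theorem~\ref{noatom}]
Suppose that $\varphi_0$ is an atom, and take the regular set $K$ inside $\{\varphi=\varphi_0\}$. Let $B$ be given by Lemma~\ref{gluing}, and put $R=16B$.

A {\em hairpin} is a bi-infinite word with an origin, obtained as follows. Take $p,p'\in K$, and realizations $y$ of $(p_i)_{i\le0}$ and $y'$ of $(p'_i)_{i\le0}$. Form $y\bar y'$, with the origin at the junction. Then delete a closed subwalk of length at most $R$, possibly zero, that contains the origin. The set of hairpins is compact and invariant under reversal.
\medbreak
\noindent{\em Step 1: no realization of any $p''\in\Omega$, with any origin, is a hairpin.}
Suppose otherwise, and place the walk so that $y$ and $y'$ both end at $x_-$. By Proposition~\ref{skeleton}(5), the decompositions given by $p$ and $p''$ agree far to the left. By Lemma~\ref{busemann}, the Busemann function of $p''$ is then $\varphi_0$ plus a constant. This function grows linearly along the points $q''_n$, and $|p''_n|=o(n)$. Hence $\varphi_0(\pi\gamma_t)\to+\infty$ as $t\to+\infty$.

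On the other hand, the right half of the walk projects through the points $q'_{-n}$ for all large $n$. The Busemann function of $p'$ is also $\varphi_0$, so $\varphi_0(q'_{-n})\to-\infty$. This is a contradiction.
\medbreak
\noindent{\em Step 2: many blocks contain little that resembles a hairpin.}
Call a time in a word {\em $m$-suspect} if there are $m$ letters on each side of it, and they agree with the corresponding letters around the origin of some hairpin. Let $f_m(p)$ be the maximum, over realizations of $p$, of the number of $m$-suspect times in $p_0$ and the core that follows it. Then $f_m$ decreases in $m$, and $f_m\le|p_0|+L+1$. The hairpins and the choices of cores both form compact sets, so Step 1 gives $f_m(p)\to0$ for $p\in\Omega$. Thus $\E f_m\to0$.

Fix $\delta\in(0,1)$, and choose $m$ with $\E f_m\le\kappa\delta/10$. Let $\calB$ be the set of blocks $x$ with $\ell/10\le k(x)\le10\ell/\kappa$ whose every realization has at most $\delta\ell$ times that are $m$-suspect. A union bound and two applications of Markov's inequality give $\PR(X_0\in\calB)\ge7/10$. By Lemma~\ref{thinning}(2), $W(\calB)\ge c\ell$. Hence, for some $k\in[\ell/10,10\ell/\kappa]$, the set $\calB'$ of elements of $\calB$ with $k\le k(x)\le2k$ satisfies
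\begin{equation}\label{eq:heavy}
W(\calB')\ge c\ell .
\end{equation}
The constant does not depend on $\delta$, $m$ or $\ell$.
\medbreak
\noindent{\em Step 3: counting the gluings.}
Take $\ell$ large in terms of $\delta$ and $m$, and let $j$ be even. Let $Y_j$ be the set of gluings of $j$ elements of $\calB'$ whose erased loops have total length at most $Bj$. Each $y\in Y_j$ has $|y|<nj$, where $n=C\ell\ge2\ell$. We apply Lemma~\ref{count}, with $\calS$ the set of $m$-suspect times.

Every erased loop contains a mark. So a time of $\LE(y)$ that is more than $m$ from the ends and from the images of all marks has its $2m$ surrounding letters inside a single factor. Suspicion is invariant under reversal, and therefore
$$|\calS(\LE(y))|\le\delta\ell j+(2m+1)(j+1)\le\delta nj .$$

Call a mark {\em bad} if it is within $k/2$ of an erased loop of length greater than $R$. Marks are at least $k$ apart, so a loop of length $t$ makes at most $t/k+2$ of them bad. There are thus at most $Bj/k+2Bj/R\le j/4$ bad marks.

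Consider a mark of odd index $i$ that is not bad. It joins the end of $y_i$ to the reversed end of $y_{i+1}$. Any erased loop within $m+R$ of it has length at most $R$ and has a mark in its interior. Since $k$ is large, that mark is the one under consideration. Hence the image of this mark is $m$-suspect. At least $j/2-j/4=j/4$ marks are of this kind.

Lemmas~\ref{count} and~\ref{gluing} now give $W(\calB')\le C\delta^{1/4}\ell$, with $C$ independent of $\delta$. For small $\delta$, this contradicts \eqref{eq:heavy}.
\end{proof}

\section{Euclidean lattices}\label{sec:euclid}

\begin{proof}[Proof of Proposition~\ref{euclid}]
Choose $\psi:V\to\R^d$ with $\psi(gx)=g+\psi(x)$ for $g\in\Z^d$. A maximal measure $\nu$ of positive speed has nonzero drift $u=\lim_t\psi(\gamma_t)/t$. An automorphism that normalizes $\Z^d$ permutes the letters, carries $\nu$ to a maximal measure, and acts linearly on the drift. As there is no preferred axis, some maximal $\nu'$ has a drift $u'$ that is not parallel to $u$. Measure height by a linear functional that equals one at both $u$ and $u'$.

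By Egorov's theorem, there is an event of positive $\nu$-probability on which $\gamma_0$ lies in a fixed orbit and $(\psi(\gamma_t)-\psi(\gamma_0))/t\to u$ uniformly as $t\to\pm\infty$. Call a time {\em good} if the shift to that time lies in this event. Do the same for $\nu'$, and let $2\kappa$ be the smaller of the two probabilities. Fix two paths, called {\em links}, that lead from each of the two orbits to the other.

Let $\calS$ select the times $t$ at which
$$|\psi(\gamma_{t+m})-2\psi(\gamma_t)+\psi(\gamma_{t-m})|>m|u-u'|/2 .$$
Given $\delta\in(0,1)$, take $m$ so large that this has probability below $\delta/2$ under both measures. Then take $r$ large in terms of $m$, and $\ell$ large in terms of $r$ and $\delta$.

Consider the words that run from a good time $0$ to the first good time after $\ell j$. By the ergodic theorem and \eqref{eq:smb}, each measure supplies a set of such words, of weight at least $e^{-o(j)}$, with the following properties. Each word has length $\ell j+o(j)$, has at most $\delta\ell j$ times in $\calS$, and has at least $\kappa\ell j$ good times at distance at least $r$ from its ends. (For each word, fix one extension that witnesses its good times.) When $\ell\ge4r/\kappa$, there are at least $(\kappa\ell j/2)^j/j!\ge(\kappa\ell/2)^j$ ways to choose $j$ of these times at mutual distances at least $r$.

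Take one word from each set, and cut each at such a choice of times. Interleave the $2j+2$ segments, joining them by links, and mark the start of each link. This construction is injective. The resulting marked words therefore have weight at least
\begin{equation}\label{eq:lattice}
e^{-o(j)}(c\ell)^{2j},
\end{equation}
where $c$ does not depend on $\delta$, $m$, $r$ or $\ell$.

An initial or final portion of a segment with $t$ steps gains height at least $t/2-C$. So a subwalk with $t$ steps that meets $i\ge1$ links gains at least $t/2-C_1i$, while $t\ge(i-1)r$. If it is closed and $r>4C_1$, then $i=1$ and $t\le2C_1$. Closed subwalks must meet a link, so the marked words are $B$-repairable with $B$ independent of $\delta$.

At the image of a mark, the second difference defining $\calS$ is $\pm m(u-u')+o(m)$, by the uniform convergence. For large $m$, all these images thus lie in $\calS$. Moreover, the loop erasure has at most $2\delta\ell j+Cmj\le3\delta\ell j$ times in $\calS$. Lemma~\ref{count}, with $2j+1$ marks and $n=2\ell$, bounds the total weight by $e^{o(j)}(C\delta^{1/4}\ell)^{2j}$. For small $\delta$, this contradicts \eqref{eq:lattice}.
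\end{proof}

\section{Deriving Corollaries~\ref{cor:branch} and~\ref{cor:product}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Let $D_1$ and $D_2$ be the quotient distances for $N=H_2$ and $N=H_1$ respectively. The orbit map from $H_1\times H_2$ to $G$ is a quasi-isometry, so $\dist\le C(D_1+D_2+1)$. Both quotient graphs grow subexponentially. Apply Theorem~\ref{cover} to each of them, and take a union bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:branch}]
A branch group acts faithfully and level-transitively on an infinite rooted tree, in such a way that the rigid stabilizer of each level has finite index \cite{BGS}. The rigid stabilizer of level $n$ is a direct power $H_n^{d_n}$, where $d_n\ge2^n$ is the number of vertices at that level. When the group is finitely generated, each $H_n$ is finitely generated and infinite. The group then grows at least like $r^{d_n}$ for every $n$, and so faster than any polynomial. The same is therefore true of $H_1$, which has intermediate growth if the group grows subexponentially. Every Cayley graph of the group is $H_1^{d_1}$-periodic, and Theorem~\ref{main} applies. The first Grigorchuk group is a branch group of subexponential growth \cite{Gri84,BGS}.
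\end{proof}

\end{document}
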